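# On the support of solutions to stochastic differential equations with non-differentiable path-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the support in Hölder topology for stochastic differential equations whose path-dependent coefficients are merely continuous, with no assumption of differentiability or non-degeneracy. Such supports can be disconnected, so no flow on the Cameron–Martin space describes them. We show instead that the distance of a path from the support is the limit of a deterministic min–max problem, in which one player selects the increments of an Euler scheme and the other perturbs its coefficients. If uniqueness in law fails, the same formula yields the intersection of the supports of all weak solutions. For diffusions under Itô's Lipschitz conditions we reduce the problem to a first-order control system. This also gives a first-order invariance criterion and the sharp strong maximum principle.

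## 1 Overview

### 1.1 Support theorems and the regularity of coefficients

The support of the law of a process consists of the paths all of whose neighbourhoods have positive probability. It governs irreducibility, the invariance of sets and the propagation of maxima for Kolmogorov equations. A support theorem reads it off from the coefficients by deterministic means.

Stroock and Varadhan [21, 22] did this for diffusions with smooth coefficients. There the support is the closure of the solutions to an ordinary differential equation, obtained by subtracting the Stratonovich correction from the drift and replacing the noise by a control. Unbounded coefficients are treated in [12], Hölder topologies in [5, 19] and rough path topologies in [18]. Cont and Kalinin [9] reached path-dependent equations by functional Itô calculus, for diffusion coefficients of class $\mathbb C^{1,2}$. Regular Volterra equations are covered in [14], and smooth coefficients that involve a path-dependent term of bounded variation in [2]. Rough coefficients are allowed in [8], for uniformly subelliptic operators in divergence form.

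We consider the equation
$$dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t\quad\text{for }t\in[0,T],\qquad X_0=x_0\in\mathbb R^m,\tag{1.1}$$
where $W$ is a $d$-dimensional Brownian motion and $b,\sigma$ depend on the past of $X$. Continuity and affine growth of the coefficients suffice for a weak solution to exist. To our knowledge, however, all support theorems for general degenerate equations require a regular Stratonovich correction, and none applies even to all diffusions with Lipschitz coefficients.

We give a support theorem that requires only continuity. It is a min–max formula and thus less explicit than a flow. Some change of form is unavoidable: Example 3(iii) has a unique strong solution with disconnected support. For Lipschitz coefficients that depend on the current state only, we obtain a description close to the classical one.

### 1.2 Statement of the main results

We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms and $A'$ for the transpose of $A$. For $\alpha\in(0,1/2)$ let $\mathcal C^\alpha$ be the closure of the smooth paths $[0,T]\to\mathbb R^m$ in the norm
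$$\|x\|_\alpha:=\|x\|_\infty+\sup_{s\ne t}\frac{|x(s)-x(t)|}{|s-t|^\alpha},$$
and let $\mathcal C^0:=C([0,T],\mathbb R^m)$ with $\|\cdot\|_0:=\|\cdot\|_\infty$. We put $\omega(x,h):=\sup_{|s-t|\le h}|x(s)-x(t)|$.

Fix $\alpha\in[0,1/2)$. The maps $b$ and $\sigma$ are defined on $[0,T]\times\mathcal C^\alpha$, take values in $\mathbb R^m$ and $\mathbb R^{m\times d}$, and are non-anticipative: their values at $(t,x)$ depend only on $x|_{[0,t]}$. We impose two conditions.

**(C.1)** There is $c\ge0$ such that $|b(t,x)|+|\sigma(t,x)|\le c(1+\|x\|_\infty)$.

**(C.2)** For each bounded $B\subset\mathcal C^\alpha$ and $\eta>0$ there is $\iota>0$ such that
$$|b(s,x)-b(t,y)|+|\sigma(s,x)-\sigma(t,y)|<\eta$$
whenever $x,y\in B$ and $|s-t|+\|x-y\|_\infty+\omega(x,|s-t|)\le\iota$.

For $\alpha>0$, condition (C.2) holds for all coefficients that are continuous on $[0,T]\times\mathcal C^0$. Let $\mathcal P$ be the set of laws on $\mathcal C^\alpha$ of weak solutions to (1.1).

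Let $\xi_0,\dots,\xi_d\in\mathbb R^d$ be the vertices of a regular simplex with $\xi_i'\xi_i=d$ and $\xi_i'\xi_j=-1$ for $i\neq j$. Then $\sum_i\xi_i=0$ and $\sum_i\xi_i\xi_i'=(d+1)\mathbb I_d$. For $n\in\mathbb N$ set $\tau:=T/n$ and $t_k:=k\tau$, and for $\delta>0$ let
$$\mathcal A_\delta:=\{(\beta,\gamma,O)\in\mathbb R^m\times\mathbb R^{m\times d}\times\mathrm O(d)\,:\,|\beta|\le\delta,\ |\gamma|\le\delta\}.$$

Two players construct a polygon $y$ with $y(0)=x_0$. In round $k$ the *adversary* chooses $a_k=(\beta_k,\gamma_k,O_k)\in\mathcal A_\delta$. The *controller* then chooses $i_k\in\{0,\dots,d\}$, and
$$y(t_{k+1})=y(t_k)+\big(b(t_k,y)+\beta_k\big)\tau+\big(\sigma(t_k,y)+\gamma_k\big)O_k\xi_{i_k}\sqrt\tau .\tag{1.2}$$
For $d=1$ this is the binomial Euler scheme, with signs chosen by the controller. For continuous $F:\mathcal C^\alpha\to\mathbb R$ we define
$$V_{n,\delta}(F):=\max_{a_0}\min_{i_0}\cdots\max_{a_{n-1}}\min_{i_{n-1}}F(y).$$

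**Theorem 1 (Support theorem for continuous coefficients).** *Let (C.1) and (C.2) hold. Then $\mathcal P\neq\emptyset$ and the following assertions are valid.*

*(i) If $F:\mathcal C^\alpha\to\mathbb R$ is Lipschitz continuous and has bounded sublevel sets, then*
$$\max_{P\in\mathcal P}\ \inf_{\operatorname{supp}P}F=\lim_{\delta\downarrow0}\liminf_{n\uparrow\infty}V_{n,\delta}(F)=\lim_{\delta\downarrow0}\limsup_{n\uparrow\infty}V_{n,\delta}(F).\tag{1.3}$$

*(ii) In particular,*
$$\bigcap_{P\in\mathcal P}\operatorname{supp}P=\Big\{x\in\mathcal C^\alpha:\ \lim_{\delta\downarrow0}\limsup_{n\uparrow\infty}V_{n,\delta}(\|\cdot-x\|_\alpha)=0\Big\}.\tag{1.4}$$
*Under uniqueness in law, (1.4) is the support of the solution, and the double limit in it is the distance of $x$ from this support.*

Thus a path lies in the support exactly when the controller can follow it in spite of all sufficiently small perturbations. The controller may choose arbitrarily improbable branches. The main point of the proof is that the adversary can nevertheless keep the polygon near the support.

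Next, let $b$ and $\sigma$ be Lipschitz continuous functions of the current state. Finitely many time integrals of the past can be included by enlarging the state. For $w\in\mathbb R^d$ let $\Phi_w$ be the time-one flow of the vector field $\sigma(\cdot)w$. Let $\mathbb S\subset\mathbb R^d$ be the sphere of radius $\sqrt d$, with its uniform probability measure, and set
$$\rho_\varepsilon(z):=\frac2{\varepsilon^2}\Big(\int_{\mathbb S}\Phi_{\varepsilon\xi}(z)\,d\xi-z\Big).\tag{1.5}$$
The family $(\rho_\varepsilon(z))_{\varepsilon\le1}$ is bounded, and we let $\rho(z)$ be *any* of its limit points as $\varepsilon\downarrow0$. If $\sigma$ is continuously differentiable with columns $\sigma_l$, then $\rho=\sum_lD\sigma_l\,\sigma_l$ is the usual correction term.

For measurable $u$ and $v$ consider
$$\dot y=(b-\tfrac12\rho_\varepsilon)(y)+\sigma(y)u+v,\qquad y(0)=x_0,\qquad |u|\le\varepsilon^{-3/2},\quad|v|\le\varepsilon^{1/5}.\tag{1.6}$$
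A *strategy* is a map $v\mapsto u[v]$ such that $u[v]$ on $[0,t]$ depends only on $v$ on $[0,t]$, for every $t$. A vector $\nu$ is a *normal* to a closed set $S$ at $z\in S$ if $\operatorname{dist}(z+\nu,S)=|\nu|$. We call $S$ *invariant* if solutions started in $S$ remain there a.s. Finally, $\mathcal L\varphi:=b'\nabla\varphi+\frac12\operatorname{tr}(\sigma\sigma'D^2\varphi)$.

**Theorem 2 (Support theorem under Itô's conditions).** *Let $b:\mathbb R^m\to\mathbb R^m$ and $\sigma:\mathbb R^m\to\mathbb R^{m\times d}$ be Lipschitz continuous and let $X$ solve (1.1).*

*(i) For every $x\in\mathcal C^0$, with $y$ given by (1.6),*
$$\operatorname{dist}_\infty\big(x,\operatorname{supp}(P\circ X^{-1})\big)=\lim_{\varepsilon\downarrow0}\ \inf_{u[\cdot]}\ \sup_v\|y-x\|_\infty.\tag{1.7}$$

*(ii) A closed set $S\subset\mathbb R^m$ is invariant if and only if*
$$\sigma(z)'\nu=0\quad\text{and}\quad\nu'(b-\tfrac12\rho)(z)\le0\quad\text{for all }z\in S\text{ and all normals }\nu\text{ at }z.\tag{1.8}$$

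*(iii) The closure $S_0$ of $\bigcup_{t\ge0}\operatorname{supp}(P\circ X_t^{-1})$ is the smallest closed set that contains $x_0$ and satisfies (1.8). Every upper semicontinuous viscosity subsolution of $\mathcal Lf\ge0$ on $\mathbb R^m$ that attains its maximum at $x_0$ is constant on $S_0$, and $\mathbf 1_{S_0}$ is such a subsolution.*

If $\sigma$ is bounded and has a Lipschitz derivative, then $\rho_\varepsilon-\rho=O(\varepsilon)$, and (1.6) is a small perturbation of the Stroock–Varadhan system. First-order invariance criteria were obtained in [7, 10] for $\sigma$ with Lipschitz derivative or smoother, and in [1] when $\sigma\sigma'$ has a Lipschitz derivative. The earlier criteria for Lipschitz $\sigma$ known to us are of second order [3, 4].

Deterministic games for second-order equations are due to Kohn and Serfaty [16], and trees with $d+1$ branches were used by He [13]. Our adversary follows an auxiliary trajectory, in the manner of the guides and the extremal aiming of Krasovskii and Subbotin [17]. That trajectory is sampled along Muller's walk on spheres [20]. As in [9, 19], positive probabilities come from a change of measure.

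**Outline.** Section 2 contains examples and a convergence result for finite trees. Section 3 turns a successful strategy of the controller into a lower bound for probabilities. Section 4 proves an inequality for normals to invariant sets. Section 5 deduces both theorems.

## 2 Preliminaries

### 2.1 Admissible coefficients

**Examples 3.** (i) Let $0\le\alpha_0<\alpha$. Bounded subsets of $\mathcal C^\alpha$ are relatively compact in $\mathcal C^{\alpha_0}$, so continuity on $[0,T]\times\mathcal C^{\alpha_0}$ implies (C.2). For $H\in(0,1/2)$ and $\alpha>1/2-H$ this admits bounded continuous functions of the singular integral $\int_0^t(t-s)^{H-1/2}dx(s)$.

(ii) For every $\alpha$, including $\alpha=0$, condition (C.2) holds for continuous functions of $t$, $x(t)$, delayed values $x((t-r)^+)$, running maxima of coordinates, and integrals $\int_0^tg(x(s))\,ds$ with continuous $g$.

(iii) Let $T=2$, $x_0=0$, $g(z):=\operatorname{sgn}(z)|z|^{1/2}$ and
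$$dX^1_t=dW_t,\qquad dX^2_t=(t-1)^+\big(g(X^2_t)+X^1_{t\wedge1}\big)\,dt .$$
In the time $s=(t-1)^2/2$, the second equation reads $\dot z=g(z)+W_1$ with $z(0)=0$. For $W_1\ne0$, separation of variables gives a unique solution. It has the sign of $W_1$ and satisfies $|z(s)|\ge s^2/4$. Hence pathwise uniqueness holds, $|X_2^2|\ge1/16$ a.s., and both signs occur.

The support is therefore disconnected, and it is not the closure of any continuous image of the Cameron–Martin space. The example also shows that the perturbations in (1.2) are needed. For $\delta=0$ and $n$ divisible by $4$, alternating signs approximate the zero path, which lies outside the support.

### 2.2 Optimal strategies

Condition (C.2) implies that $b$ and $\sigma$ are continuous on $[0,T]\times\mathcal C^\alpha$. So $F(y)$ is a continuous function of the moves, which range over fixed compact sets, and all partial min–max values are continuous.

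By always choosing the smallest minimizing index, the controller obtains a Borel measurable strategy that guarantees $F(y)\le V_{n,\delta}(F)$. By choosing maximizers, the adversary guarantees $F(y)\ge V_{n,\delta}(F)$. Moreover, $V_{n,\delta}(F)$ is increasing in $\delta$.

### 2.3 Convergence of finite trees

The following is the usual diffusion approximation, compare [23, Chapter 11]. We suppress the index $j$ where possible.

**Lemma 4.** *Let (C.1) and (C.2) hold. For $j\in\mathbb N$ let $Y^j$ be a random polygon with $n_j$ equal steps that starts at $x_0$ and whose nodes are adapted to a finite filtration $(\mathcal G_k)$. Put $\Delta_k:=Y_{t_{k+1}}-Y_{t_k}$ and $\ell_k:=1+\max_{i\le k}|Y_{t_i}|$. Suppose that $n_j\to\infty$ and that, for some constant $C$ and some $\epsilon_j\to0$,*
$$|\Delta_k|\le C\sqrt\tau\,\ell_k,\qquad\big|E[\Delta_k|\mathcal G_k]-b(t_k,Y)\tau\big|\le\epsilon_j\tau\ell_k,$$
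$$\big|E[\Delta_k\Delta_k'|\mathcal G_k]-\sigma\sigma'(t_k,Y)\tau\big|\le\epsilon_j\tau\ell_k^2 .$$
*Then a subsequence of $(Y^j)$ converges in law in $\mathcal C^\alpha$ to an element of $\mathcal P$.*

*Proof.* The inequalities of Burkholder and Gronwall give $E[\ell_n^q]\le C_q$ and $E[|Y_t-Y_s|^q]\le C_q|t-s|^{q/2}$ for all $q\ge2$, uniformly in $j$. By the Kolmogorov–Chentsov estimate, the $\bar\alpha$-Hölder norms have bounded moments for each $\bar\alpha<1/2$. So the laws are tight in $\mathcal C^\alpha$.

For $\varphi\in C_c^\infty(\mathbb R^m)$ let
$$\mathcal L\varphi(t,x):=b(t,x)'\nabla\varphi(x(t))+\tfrac12\operatorname{tr}\big(\sigma\sigma'(t,x)D^2\varphi(x(t))\big).$$
Taylor's formula yields
$$\big|E[\varphi(Y_{t_{k+1}})-\varphi(Y_{t_k})|\mathcal G_k]-\tau\mathcal L\varphi(t_k,Y)\big|\le C_\varphi\,\tau(\epsilon_j+\sqrt\tau)\,\ell_k^3 .$$
The map $\mathcal L\varphi$ is continuous and of quadratic growth. Hence, under every limit law, $\varphi(X_t)-\int_0^t\mathcal L\varphi(s,X)\,ds$ is a martingale. Such a law is that of a weak solution [15, Section 5.4]. ∎

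## 3 Shadowing a play by a weak solution

The purpose of this section is to prove the following estimate.

**Proposition 5.** *Let (C.1) and (C.2) hold, let $F$ be as in Theorem 1, and let $L\in\mathbb R$ and $\delta,\iota_0\in(0,1]$. Then there are $p>0$ and $n_0\in\mathbb N$ such that, whenever $n\ge n_0$ and $V_{n,\delta}(F)\le L$, every weak solution satisfies*
$$P\big(\operatorname{dist}_\alpha(X,\{F\le L\})\le\iota_0\big)\ge p^n/2 .$$

We let the controller use the Borel strategy of Section 2.2, so that every play lies in $\{F\le L\}$. We construct the adversary's moves from the solution $X$, together with a measure $Q\ll P$ under which $X$ stays close to the play.

Let $B$ be the bounded set of all paths within distance one of $\{F\le L\}$ in $\mathcal C^\alpha$. Let $\iota\in(0,\iota_0]$ be provided by (C.2) for $B$ and the tolerance $\delta/4$. Fix $\bar\alpha\in(\alpha,1/2)$ and set
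$$N:=n^{(\bar\alpha-\alpha)/4}.$$
Two parameters $\varkappa,\eta\in(0,1/2)$ will be chosen in Section 3.3. Let $p$ be the uniform measure of a cap $\{\xi\in\mathbb S:|\xi-\xi_0|\le\varkappa\}$, and put
$$\mu:=\varkappa+(\eta+\sqrt\tau)/p .$$
Constants $C$ and $C_q$ do not depend on $\varkappa$, $\eta$, $n$ or the solution. We write $\Pi(\cdot\,;z,r)$ for the projection onto the closed ball with centre $z$ and radius $r$.

### 3.1 A walk on spheres with a corrected clock

Extend $W$ to a Brownian motion on $[0,\infty)$, with filtration $(\mathscr F_t)$. Set $\theta_0:=0$ and, for $k<n$,
$$\lambda_k^2:=1-\Pi\Big(\frac{\theta_k-t_k}{N\tau};0,\eta\Big),\qquad\theta_{k+1}:=\inf\big\{t\ge\theta_k:|W_t-W_{\theta_k}|=\lambda_k\sqrt{d\tau}\big\},$$
where $\lambda_k>0$. Also let $\theta_{n+1}:=\theta_n+1$. By the strong Markov property, scaling and rotation invariance,
$$\theta_{k+1}-\theta_k=\lambda_k^2\tau\,\vartheta_k,\qquad W_{\theta_{k+1}}-W_{\theta_k}=\lambda_k\sqrt\tau\,U_k\qquad\text{for }k<n,$$
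where $\vartheta_k$, $U_k$ and $\mathscr F_{\theta_k}$ are independent. The vector $U_k$ is uniform on $\mathbb S$. The variable $\vartheta_k$ is distributed as the exit time of $W$ from the ball of radius $\sqrt d$, so it has mean one and moments of all orders.

**Lemma 6.** *For fixed $\eta$ we have $P(\max_{k\le n}|\theta_k-t_k|>N\tau)\to0$ as $n\uparrow\infty$.*

*Proof.* Let $D_k:=(\theta_k-t_k)/\tau$. As long as $|D_k|\le\eta N$,
$$D_{k+1}=(1-1/N)D_k+\lambda_k^2(\vartheta_k-1).$$
Define $\tilde D_k:=\sum_{j<k}(1-1/N)^{k-1-j}\lambda_j^2(\vartheta_j-1)$. Burkholder's inequality gives $E[|\tilde D_k|^q]\le C_qN^{q/2}$. Therefore,
$$P\big(\max_k|\tilde D_k|>\eta N\big)\le C_q\,n\,\eta^{-q}N^{-q/2},$$
which tends to zero if $q$ is large. Outside this event, $D_k=\tilde D_k$ for all $k$, by induction. ∎

### 3.2 The adversary's moves and a change of measure

Enlarge the probability space by Haar distributed matrices $O_0,\dots,O_{n-1}\in\mathrm O(d)$ that are independent of each other and of $\mathscr F_\infty$. Stochastic integrals are taken in the filtration enlarged by all of them, in which $W$ is still a Brownian motion. Put
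$$\mathcal G_k:=\mathscr F_{\theta_k}\vee\sigma(O_j:j<k),\qquad\mathcal G_k^+:=\mathcal G_k\vee\sigma(O_k),$$
and write $b_s:=b(s\wedge T,X)$ and $\sigma_s:=\sigma(s\wedge T,X)$.

Suppose that the first $k$ rounds have been played, with admissible and $\mathcal G_k$-measurable moves. This partial play can be completed to an element of $\{F\le L\}$. So $b(t_k,y)$ and $\sigma(t_k,y)$ are bounded by $C$.

We truncate the coefficients of $X$. Let $\bar\sigma_k:=\Pi(\sigma_{\theta_k};\sigma(t_k,y),\delta/4)$ and
$$\hat b_s:=\Pi\big(b_s;b(t_k,y),\delta/4\big),\qquad\hat\sigma_s:=\Pi(\sigma_s;\bar\sigma_k,\eta)\qquad\text{for }s\in[\theta_k,\theta_{k+1}).\tag{3.1}$$
This extends the process $\hat X_t:=x_0+\int_0^t\hat b_s\,ds+\int_0^t\hat\sigma_s\,dW_s$ up to time $\theta_{k+1}$. We use (3.1) also for $k=n$.

For $k<n$ let $\Delta_k:=\hat X_{\theta_{k+1}}-\hat X_{\theta_k}$, and define
$$A_{k,i}:=\{|U_k-O_k\xi_i|\le\varkappa\},\qquad m_{k,i}:=p^{-1}E[\Delta_k\mathbf 1_{A_{k,i}}|\mathcal G_k^+],\qquad\bar m_k:=\frac1{d+1}\sum_{i=0}^dm_{k,i},$$
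$$B_k:=\frac1\tau E[\Delta_k|\mathcal G_k],\qquad\Sigma_k:=\frac1{(d+1)\sqrt\tau}\sum_{i=0}^dm_{k,i}(O_k\xi_i)'.$$
Note that $P(A_{k,i}|\mathcal G_k^+)=p$. In round $k$ the adversary plays
$$\big(B_k-b(t_k,y),\ \Sigma_k-\sigma(t_k,y),\ O_k\big).\tag{3.2}$$
The controller answers with a $\mathcal G_k^+$-measurable index $I_k$. The scalar products of the vertices give $\sqrt\tau\,\Sigma_kO_k\xi_i=m_{k,i}-\bar m_k$, and so
$$y(t_{k+1})-y(t_k)=B_k\tau+m_{k,I_k}-\bar m_k .\tag{3.3}$$

Let $\zeta_k:=p^{-1}\mathbf 1_{A_{k,I_k}}$ and $dQ:=\zeta_0\cdots\zeta_{n-1}\,dP$. Since $E[\zeta_k|\mathcal G_k^+]=1$, this is a probability measure, and $Q\le p^{-n}P$. Under $Q$, the matrix $O_k$ is still Haar distributed given $\mathcal G_k$. For integrable $\mathcal G_{k+1}$-measurable $G$ we have
$$E_Q[G|\mathcal G_k^+]=E[\zeta_kG|\mathcal G_k^+].\tag{3.4}$$
In particular, $\vartheta_0,\dots,\vartheta_{n-1}$ have the same joint law under $Q$ as under $P$. Thus Lemma 6 also holds under $Q$.

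Let $M$ be the polygon with nodes $M_{t_k}:=\hat X_{\theta_k}-y(t_k)$.

**Lemma 7.** *There is $C$ such that, if $C\mu\le\delta$, then the moves (3.2) are a.s. admissible and $E_Q[\|M\|_\alpha]\le C\mu$.*

*Proof.* We show admissibility round by round, which justifies the recursion. Write $\Delta_k=\lambda_k\sqrt\tau\,\bar\sigma_kU_k+R_k$, where
$$R_k=\int_{\theta_k}^{\theta_{k+1}}\hat b_s\,ds+\int_{\theta_k}^{\theta_{k+1}}(\hat\sigma_s-\bar\sigma_k)\,dW_s .$$
By (3.1) and the Burkholder–Davis–Gundy inequality,
$$E[|R_k|^q|\mathcal G_k^+]^{1/q}\le C_q(\eta\sqrt\tau+\tau)\quad\text{for }q\ge1.\tag{3.5}$$
On $A_{k,i}$ we have $|\lambda_kU_k-O_k\xi_i|\le C(\varkappa+\eta)$. Consequently,
$$|m_{k,i}-\sqrt\tau\,\bar\sigma_kO_k\xi_i|\le C\mu\sqrt\tau,\qquad|\bar m_k|\le C\mu\sqrt\tau,\qquad|\Sigma_k-\bar\sigma_k|\le C\mu .\tag{3.6}$$
Moreover, $B_k\tau=E[\int_{\theta_k}^{\theta_{k+1}}\hat b_s\,ds|\mathcal G_k]$ and $E[\theta_{k+1}-\theta_k|\mathcal G_k]=\lambda_k^2\tau$. Hence,
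$$|B_k-b(t_k,y)|\le\tfrac38\delta+C\eta,\qquad|\Sigma_k-\sigma(t_k,y)|\le\tfrac14\delta+C\mu,$$
and (3.2) is admissible once $\mu/\delta$ is small.

Next, (3.3) gives $M_{t_{k+1}}-M_{t_k}=\Delta_k-m_{k,I_k}+\bar m_k-B_k\tau$. By (3.4), $E_Q[\Delta_k|\mathcal G_k^+]=m_{k,I_k}$, so that
$$E_Q[M_{t_{k+1}}-M_{t_k}|\mathcal G_k^+]=\bar m_k-B_k\tau .$$
The right-hand side does not involve the controller's choice, and it vanishes after averaging over $O_k$. Indeed, $O_k$ is independent of $\mathcal G_k\vee\sigma(\Delta_k,U_k)$, and $O_k\xi_i$ is uniform on $\mathbb S$. Therefore $P(A_{k,i}|\mathcal G_k,\Delta_k,U_k)=p$ and
$$E_Q[m_{k,i}|\mathcal G_k]=E[m_{k,i}|\mathcal G_k]=E[\Delta_k|\mathcal G_k]=B_k\tau\quad\text{for each }i.$$
Thus $(M_{t_k})$ is a $Q$-martingale.

By (3.4)–(3.6) and $\tau\le\mu\sqrt\tau$, its increments have $L^q(Q)$-norm at most $C_q\mu\sqrt\tau$. Burkholder's inequality now yields
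$$E_Q[|M_t-M_s|^q]\le C_q\,\mu^q|t-s|^{q/2}\quad\text{for all }s,t\in[0,T]\text{ and }q\geq2.$$
The Kolmogorov–Chentsov estimate, with $q$ large, concludes the proof. ∎

### 3.3 Proof of Proposition 5

Choose first $\varkappa$ and then $\eta$ so small that, for all large $n$, Lemma 7 applies and gives $Q(\|M\|_\alpha>\iota/2)\le1/4$. This fixes $p$.

For $k\le n$ let $H_k$ be the $\bar\alpha$-Hölder seminorm of $\hat X$ on $[\theta_k,\theta_{k+1}\wedge(\theta_k+1)]$. As $\hat b$ and $\hat\sigma$ are bounded, the Kolmogorov–Chentsov estimate and (3.4) give $E_Q[H_k^q]\le C_q/p$ for all large $q$. Hence $Q(\max_kH_k>N)\to0$. Together with Lemma 6, this shows that the event
$$G:=\{\|M\|_\alpha\le\iota/2\}\cap\big\{|\theta_k-t_k|\le N\tau\text{ and }H_k\le N\text{ for all }k\le n\big\}$$
satisfies $Q(G)\ge1/2$ for large $n$. We now work on $G$.

*Step 1: $\hat X$ is close to $y$.* An interval of length at most $3N\tau$ meets at most $8N$ of the intervals $[\theta_k,\theta_{k+1}]$. Therefore,
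$$|\hat X_t-\hat X_s|\le8N^2|t-s|^{\bar\alpha}\quad\text{whenever }|t-s|\le3N\tau.\tag{3.7}$$
The polygon $\tilde X:=y+M$ has nodes $\hat X_{\theta_k}$. So (3.7) implies that $\|\hat X-\tilde X\|_\infty\le CN^3\tau^{\bar\alpha}$, and that both $\hat X$ and $\tilde X$ have increments at most $CN^3|t-s|^{\bar\alpha}$ for $|t-s|\le\tau$.

Treating the cases $|t-s|\le\tau$ and $|t-s|>\tau$ separately, we obtain $\|\hat X-\tilde X\|_\alpha\le CN^3\tau^{\bar\alpha-\alpha}$, which tends to zero. Thus,
$$\|\hat X-y\|_\alpha\le\iota/2+o(1)\quad\text{and}\quad\omega(\hat X,3N\tau)=o(1),\tag{3.8}$$
with deterministic error terms. In particular, $\hat X\in B$ for large $n$.

*Step 2: the truncations are inactive.* For $s\in[\theta_k,\theta_{k+1})\cap[0,T]$ we have $|s-t_k|\le2N\tau$ and $|s-\theta_k|\le3N\tau$. We apply (C.2) to the pair $\hat X,y$ with tolerance $\delta/4$, and to the pair $\hat X,\hat X$ with tolerance $\eta$. By (3.8), for large $n$ and all such $k$ and $s$,
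$$|b(s,\hat X)-b(t_k,y)|+|\sigma(s,\hat X)-\sigma(t_k,y)|<\delta/4,\qquad|\sigma(s,\hat X)-\sigma(\theta_k,\hat X)|<\eta.\tag{3.9}$$

Let $\varrho$ be the first time $s\le T$ at which (3.9) fails with $X$ in place of $\hat X$, and let $\varrho:=\infty$ if there is none. By right-continuity, the failure occurs at $\varrho$ itself if $\varrho\le T$.

Before $\varrho$, the projections defining $\bar\sigma_k$, $\hat b$ and $\hat\sigma$ change nothing. So $X=\hat X$ on $[0,\varrho\wedge T]$ a.s. Since the coefficients are non-anticipative, (3.9) excludes $\varrho\le T$ on $G$.

We conclude that $X=\hat X$ on $[0,T]$ a.s. on $G$, and hence $\|X-y\|_\alpha\le\iota_0$ there. As $F(y)\le L$ and $P(G)\ge p^nQ(G)\ge p^n/2$, the proposition follows. ∎

## 4 Invariant sets for Lipschitz coefficients

In this section $b$ and $\sigma$ are bounded Lipschitz functions of the state, and $X^z$ is the solution started at $z$. By Gronwall's inequality, for bounded $w$,
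$$|\Phi_w(z)-z-\sigma(z)w|\le C|w|^2\quad\text{and}\quad\operatorname{Lip}(\Phi_w-\mathrm{id})\le C|w|.\tag{4.1}$$
Hence $|\rho_\varepsilon|\le C$ and $\operatorname{Lip}(\rho_\varepsilon)\le C/\varepsilon$ for $\varepsilon\le1$.

We call a closed set $S$ *invariant in* an open set $U$ if, for each $z\in S\cap U$, the process $X^z$ a.s. remains in $S$ until it leaves $U$.

**Lemma 8.** *Let $S$ be invariant in $U$ and $z\in S$. If $\Phi_{tw}(z)\in U$ for all $t\in[0,1]$, then $\Phi_w(z)\in S$.*

*Proof.* For $h>0$, add the drift $\sigma w/h$ to the equation on $[0,h]$. By Girsanov's theorem, the new solution has a law equivalent to that of $X^z$. So it also remains in $S$ until it leaves $U$.

After rescaling time to $[0,1]$, it solves an equation with drift $\sigma w+hb$ and diffusion coefficient $\sqrt h\,\sigma$. As $h\downarrow0$, it converges uniformly in probability to $t\mapsto\Phi_{tw}(z)$. The claim follows because $S$ is closed. ∎

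The next estimate replaces the differentiation of $\sigma$. We let the diffusion run for a short time and then undo its noise by a flow.

**Lemma 9.** *For each $\eta>0$ there are $C,\varepsilon_0>0$ with the following property. If $S$ is invariant in $U$, $z\in S$, $\operatorname{dist}(z,U^c)\ge\eta$ and $\nu$ is a normal to $S$ at $z$, then $\sigma(z)'\nu=0$ and*
$$\nu'(b-\tfrac12\rho_\varepsilon)(z)\le C(|\nu|\varepsilon+\varepsilon^2)\quad\text{for all }\varepsilon\le\varepsilon_0.\tag{4.2}$$

*Proof.* The definition of a normal means that
$$2\nu'(\tilde z-z)\le|\tilde z-z|^2\quad\text{for all }\tilde z\in S.\tag{4.3}$$
Taking $\tilde z=\Phi_{\pm w}(z)$ and letting $w\to0$ gives $\sigma(z)'\nu=0$.

Let $\vartheta$ be the exit time of $W$ from the ball of radius $\varepsilon\sqrt d$, and write $X=X^z$ and $w=W_\vartheta$. Then $w/\varepsilon$ is uniform on $\mathbb S$, $E[\vartheta]=\varepsilon^2$ and $E[\vartheta^q]\le C_q\varepsilon^{2q}$.

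By the Burkholder–Davis–Gundy inequality, $\sup_{t\le\vartheta}|X_t-z|$ is $O(\varepsilon)$ and $X_\vartheta-z-\sigma(z)w$ is $O(\varepsilon^2)$ in every $L^q$. Optional stopping gives $E[X_\vartheta]=z+\varepsilon^2b(z)+O(\varepsilon^3)$. In view of (4.1) and (1.5), the difference $\Delta:=X_\vartheta-\Phi_w(z)$ satisfies
$$E[|\Delta|^2]\le C\varepsilon^4\quad\text{and}\quad E[\Delta]=\varepsilon^2(b-\tfrac12\rho_\varepsilon)(z)+O(\varepsilon^3).$$

Set $\tilde z:=\Phi_{-w}(X_\vartheta)$. Since $z=\Phi_{-w}(\Phi_w(z))$, the second bound in (4.1) gives $|\tilde z-z-\Delta|\le C\varepsilon|\Delta|$.

On the event $G:=\{\sup_{t\le\vartheta}|X_t-z|<\eta/2\}$ we have $X_\vartheta\in S$ a.s. For small $\varepsilon$, Lemma 8 then yields $\tilde z\in S$. As $P(G^c)\le C\varepsilon^2$, the Cauchy–Schwarz inequality shows that
$$E[(\tilde z-z)\mathbf 1_G]=\varepsilon^2(b-\tfrac12\rho_\varepsilon)(z)+O(\varepsilon^3)\quad\text{and}\quad E[|\tilde z-z|^2]\le C\varepsilon^4 .$$
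Integrating (4.3) over $G$ and dividing by $2\varepsilon^2$ proves (4.2). ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem 1

Let $\underline V$ and $\overline V$ denote the second and third expressions in (1.3). They exist by monotonicity in $\delta$.

Choose $\delta_j\downarrow0$ and $n_j\uparrow\infty$ such that $V_{n_j,\delta_j}(F)\to\overline V$. Let the adversary play optimally, and let the controller choose his indices independently and uniformly at random. The resulting polygons $Y^j$ satisfy $F(Y^j)\ge V_{n_j,\delta_j}(F)$ surely.

By (1.2), (C.1) and the identities for $\sum_i\xi_i$ and $\sum_i\xi_i\xi_i'$, Lemma 4 applies with $\epsilon_j=C(\delta_j+T/n_j)$. So a subsequence converges in law to some $P^*\in\mathcal P$. As $F$ is continuous, $F\ge\overline V$ holds $P^*$-a.s. Hence,
$$\overline V\le\inf_{\operatorname{supp}P^*}F<\infty .$$

Conversely, let $P\in\mathcal P$, $\delta\in(0,1]$ and $L>\liminf_nV_{n,\delta}(F)$. For every $\iota_0\in(0,1]$, Proposition 5 shows that the event $\{F\le L+\operatorname{Lip}(F)\iota_0\}$ has positive probability under $P$. Since $\mathcal C^\alpha$ is separable, the support has full measure, and so $\inf_{\operatorname{supp}P}F\le L$. It follows that
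$$\sup_{P\in\mathcal P}\ \inf_{\operatorname{supp}P}F\le\underline V\le\overline V\le\inf_{\operatorname{supp}P^*}F .$$
This proves (i). The choice $F=\|\cdot-x\|_\alpha$ gives (ii). ∎

### 5.2 Proof of Theorem 2(i)

Write $\mathcal V_\varepsilon:=\inf_{u[\cdot]}\sup_v\|y-x\|_\infty$, and let $R$ be the left-hand side of (1.7). For small $\varepsilon$, whether $R$ or $\mathcal V_\varepsilon$ is less than a given number depends only on the coefficients on a large ball. We may therefore assume that $b$ and $\sigma$ are bounded. Put $K:=\varepsilon^{-3/2}$ and $\delta:=\varepsilon^{1/5}$.

*Step 1: $\limsup_{\varepsilon\downarrow0}\mathcal V_\varepsilon\le R$.* Suppose that $\mathcal V_\varepsilon>L$ along a sequence $\varepsilon\downarrow0$. Divide $[0,T]$ into $n=\lceil T/\varepsilon^2\rceil$ rounds of length $\tau=\varepsilon^2(1+o(1))$, and let $h:=\varepsilon\sqrt d/K=o(\tau)$.

At the start of each round, the controller announces some $\xi\in\mathbb S$. He applies $u=0$ for the time $\tau-h$ and $u=\varepsilon\xi/h$ for the remaining time $h$. The adversary, knowing $\xi$, chooses $v$ on this round.

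This game has finitely many alternating moves, and every strategy of the controller in it is a strategy for (1.6). As none of them guarantees $\|y-x\|_\infty\le L$, backward induction provides a strategy of the adversary that guarantees $\|y-x\|_\infty>L$.

Consider a round that starts at $z$. In its first part $y$ moves by $O(\tau)$, so $\rho_\varepsilon(y)$ changes by $O(\varepsilon)$. In its second part $y$ follows the flow of $\sigma(\cdot)\varepsilon\xi$ up to an error $O(h)$. By (4.1), the round ends at
$$\Phi_{\varepsilon\xi}(z)+\tau(b-\tfrac12\rho_\varepsilon)(z)+o(\tau),\tag{5.1}$$
uniformly in $z$, $\xi$ and $v$.

By Carathéodory's theorem, there is a finitely supported law on $\mathbb S$, depending on $z$, under which $\xi$, $\xi\xi'$ and $\Phi_{\varepsilon\xi}(z)$ have the same means as under the uniform law. Let the controller draw $\xi$ from it. By (1.5) and (5.1), the increment has conditional mean $b(z)\tau+o(\tau)$ and conditional second moment $\sigma\sigma'(z)\tau+o(\tau)$.

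So Lemma 4 applies, with $\alpha=0$, to the polygons through the endpoints of the rounds. These differ from $y$ by $O(\varepsilon)$. By uniqueness in law, $\|X-x\|_\infty\ge L$ a.s., which means that $R\ge L$.

*Step 2: $\liminf_{\varepsilon\downarrow0}\mathcal V_\varepsilon\ge R$.* Let $0<R'<R''<R$. Extend $x$ to $[-1,0]$ by the constant $x(0)$. For $(t,z)\in[-1,T]\times\mathbb R^m$ put
$$\pi(t,z):=P\big(|X^z_{s-t}-x(s)|<R\text{ for all }s\in[t,T]\big).$$
Continuous dependence on the initial value makes $\pi$ lower semicontinuous. So $S:=\{\pi=0\}$ is closed, and it contains $(0,x_0)$.

Regard time as an additional coordinate, with drift one and no noise. We write $\mathbf b,\boldsymbol\sigma,\boldsymbol\rho_\varepsilon$ for the extended fields. The time component of $\boldsymbol\rho_\varepsilon$ is zero. By the Markov property, $S$ is invariant for the extended diffusion in
$$U:=\{(t,z):-1<t<T,\ |z-x(t)|<R\}.$$

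As the coefficients are bounded, there is $\eta\in(0,1\wedge T/3)$ such that
$$\pi(t,z)>0\quad\text{if }t\in[T-3\eta,T]\text{ and }|z-x(t)|\le R''.\tag{5.2}$$
The set $\mathcal K:=\{(t,z):-\eta\le t\le T-\eta,\ |z-x(t)|\le R''\}$ is a compact subset of $U$. So Lemma 9 holds on $S\cap\mathcal K$ with uniform constants.

Assume that, for some small $\varepsilon$, a strategy achieves $\|y-x\|_\infty\le R'$ for all $v$. We give the adversary a private clock $\theta$ with $\theta(0)=0$ and $\dot\theta=1+v^0$, where $\mathbf v=(v^0,v)$ satisfies $|\mathbf v|\le\delta$. Then $\mathbf y:=(\theta,y)$ solves
$$\dot{\mathbf y}=(\mathbf b-\tfrac12\boldsymbol\rho_\varepsilon)(\mathbf y)+\boldsymbol\sigma(\mathbf y)u+\mathbf v .$$
Put $r:=\varepsilon^{7/4}$. Since $|\theta(t)-t|\le\delta T$ and $x$ is uniformly continuous, the closed ball of radius $r$ around $\mathbf y(t)$ lies in $\mathcal K$ for all $t\le T-2\eta$, provided $\varepsilon$ is small.

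Divide $[0,T-2\eta]$ into equal steps of length $\varsigma$. At a grid time $t$, choose a point $\mathbf z\in S$ nearest to $\mathbf y(t)$ and put $\nu:=\mathbf y(t)-\mathbf z$. On the next step use $\mathbf v:=-\delta\nu/|\nu|$, or $\mathbf v:=0$ if $\nu=0$. This recursion is well defined because the strategy is non-anticipative.

We claim that $|\nu|\le r$ at all grid times if $\varsigma$ is small enough. At time zero, $\nu=0$. In one step $\mathbf y$ moves by at most $CK\varsigma$, which we make less than $r/2$. This settles the case $|\nu|\le r/2$.

If $r/2<|\nu|\le r$, then $\mathbf z\in S\cap\mathcal K$ and $|\mathbf y-\mathbf z|\le2r$ during the step. Lemma 9 and the Lipschitz bounds for $\mathbf b$, $\boldsymbol\sigma$ and $\boldsymbol\rho_\varepsilon$ give
$$\nu'\dot{\mathbf y}\le C(r\varepsilon+\varepsilon^2)+Cr^2(K+\varepsilon^{-1})-\tfrac12\delta r\le C\varepsilon^2-\tfrac12\varepsilon^{39/20}\le-\tfrac14\delta r$$
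for small $\varepsilon$. Therefore,
$$|\mathbf y(t+\varsigma)-\mathbf z|^2\le|\nu|^2-\tfrac12\delta r\varsigma+CK^2\varsigma^2\le|\nu|^2$$
for small $\varsigma$, and the claim follows.

At time $T-2\eta$ we obtain a point of $S\cap\mathcal K$ whose time coordinate is at least $T-3\eta$. This contradicts (5.2). Hence $\mathcal V_\varepsilon\ge R'$ for all small $\varepsilon$, and (1.7) is proved. ∎

### 5.3 Proof of Theorem 2(ii) and (iii)

We use two known facts for a closed set $S$ and Lipschitz coefficients.

**(a)** If a Lipschitz vector field is orthogonal to all normals of $S$, then its integral curves through points of $S$ remain in $S$ (Bony [6]).

**(b)** The set $S$ is invariant provided that
$$\mathcal L\varphi(z)\le0\quad\text{whenever }\varphi\in C^2(\mathbb R^m)\text{ attains its maximum over }S\text{ at }z.\tag{5.3}$$
Indeed, (5.3) is the positive maximum principle on $S$. By [11, Theorem 4.5.4], the martingale problem then has a solution in $S$. It does not explode, by affine growth, and it agrees in law with $X^z$, by uniqueness. See also [4].

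(ii) Suppose that $S$ is invariant and $z\in S$. We cut off the coefficients outside a ball $U$ around $z$ and apply Lemma 9. Letting $\varepsilon\downarrow0$ in (4.2), along a sequence with $\rho_\varepsilon(z)\to\rho(z)$, gives (1.8).

Conversely, assume (1.8). By (a), we have $\Phi_w(S)\subset S$ for all $w$. Let $\varphi\in C^2$ have a local maximum over $S$ at $z$. Then $\nabla\varphi(z)'(\tilde z-z)\le C|\tilde z-z|^2$ for all $\tilde z\in S$. By (4.3), a small positive multiple of $\nabla\varphi(z)$ is therefore a normal. Taylor's formula and (1.5) yield
$$0\ge\frac1{\varepsilon^2}\int_{\mathbb S}\big(\varphi(\Phi_{\varepsilon\xi}(z))-\varphi(z)\big)\,d\xi=\tfrac12\nabla\varphi(z)'\rho_\varepsilon(z)+\tfrac12\operatorname{tr}(\sigma\sigma'D^2\varphi)(z)+o(1).$$
Passing to the limit along the same sequence and using (1.8), we obtain
$$\mathcal L\varphi(z)\le\nabla\varphi(z)'(b-\tfrac12\rho)(z)\le0 .$$
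So (5.3) holds, even at local maxima, and $S$ is invariant by (b).

(iii) Every invariant closed set that contains $x_0$ contains $S_0$. The set $S_0$ is itself invariant. To see this, let $z\in S_0$ and let $X_t^z$ lie in an open set with positive probability. The same then holds for all starting points in a neighbourhood of $z$, and some $X_s$ lies in this neighbourhood with positive probability. By the Markov property, the open set meets $S_0$. The first claim now follows from (ii).

The proof of (ii) shows that $S_0$ satisfies (5.3) at local maxima. This says that $\mathbf 1_{S_0}$ is a viscosity subsolution.

Finally, let $f$ be a subsolution that attains its maximum at $x_0$, and put $S:=\{f=f(x_0)\}$. Let $\varphi\in C^2$ attain its maximum over $S$ at $z$. After subtracting $|\cdot-z|^4$, we may assume that this maximum is strict.

Let $z_k$ maximize $\varphi+k(f-f(x_0))$ over the closed unit ball around $z$. Then $z_k\to z$, and the subsolution property gives $\mathcal L\varphi(z_k)\le0$ for large $k$. Hence $S$ satisfies (5.3). It is invariant by (b), and so it contains $S_0$. ∎
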